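# Exact error bound and synchronization region of master-slave non-autonomous chaotic systems with parameter mismatch under sinusoidal feedback control

Claude

*Autonomous unpublished manuscript*

**Abstract** Two mismatched n-dimensional non-autonomous systems coupled by sinusoidal state error feedback are considered. Earlier criteria for this scheme give sufficient conditions for a small synchronization error. From the same information on the systems, we determine the worst-case error exactly, for all coupling coefficients and all mismatch waveforms, as the solution of one scalar differential equation. This leads to a necessary and sufficient criterion and to the optimal ball of initial errors. A linear matrix inequality gives coupling coefficients within a factor $H/\sin H$ of the best possible for an error bound $H$. For an individual system, a sharp algebraic condition determines the fate of almost every initial error in any prescribed box. The results are applied analytically to a chaotic gyrostat. The published coupling coefficients are reduced more than threefold, and a coupling strength $k$ is shown to create $500k/\pi^3+O(k^{2/3})$ coexisting locked states.

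**Keywords:** chaos synchronization; parameter mismatch; sinusoidal feedback control; optimal error bound; multistability

## 1. Introduction

Chaos synchronization has been studied for use in communication and engineering since the work of Pecora and Carroll [1]. Real master and slave systems never have exactly equal parameters, so a static feedback usually leaves a residual error. A designer needs to know how large this error can be and from which initial states it is reached.

Sinusoidal feedback is attractive because its output is smooth and bounded. Cai, Wu and Chen used it for horizontal platform systems [2]. Cai, Ma and Wu [3] treated n-dimensional systems with mismatched harmonic excitations, obtaining algebraic criteria and an error estimate from a quadratic Lyapunov function and Gerschgorin's theorem. Error bounds under mismatch have also been derived for active control [4], impulsive control [5] and event-triggered control [6]. These criteria are sufficient conditions, and they leave the least attainable error undetermined.

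Sharper results exist in neighbouring settings. Nam and Luu found the smallest componentwise ultimate bound for positive linear systems [7]. Dörfler and Bullo gave an exact locking condition for Kuramoto oscillators whose frequencies lie in a known interval [8], and Bačić et al. gave robust locking conditions for networks with uncertain couplings [9]. These works do not cover the time-varying error system of [3]. We know of no necessary and sufficient criterion for it.

In this paper we obtain such a criterion from the information used in [3]. It contains the Gerschgorin criterion and improves its error bound by a factor that can be arbitrarily large. We also show that the cube proposed in [3] is not in general a valid region of initial errors, and we find regions that are.

Several tools are borrowed. The upper estimate is a nonlinear form of the logarithmic norm bound [10]. Steering by fast rotations is known from stabilization theory [11], and we use it here to attain that estimate. The decomposition into cells follows the approach used for multistable networks [12,13].

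Section 2 sets up the scheme. Section 3 finds the exact error, Section 4 turns it into algebraic criteria, Section 5 treats individual systems, and Section 6 deals with the gyrostat.

## 2. Synchronization scheme

Let $n\ge2$ and consider

$$\text{master: }\ \dot x=f(t,x),\qquad \text{slave: }\ \dot y=\tilde f(t,y)+K\sin(x-y).\tag{1}$$

Here $K=\mathrm{diag}\{k_1,\dots,k_n\}$ with $k_i\ge0$. The functions $f,\tilde f$ are continuous and locally Lipschitz in the state. Sines, absolute values and inequalities of vectors are taken componentwise, and $\|\cdot\|$ is the Euclidean norm.

Fix a master trajectory $x(t)$, $t\ge0$. The error $e=x-y$ satisfies

$$\dot e=g(t,e)-K\sin e,\qquad g(t,e)=N(t,e)e+\Delta(t),\tag{2}$$

where $\Delta(t)=f(t,x(t))-\tilde f(t,x(t))$ is the mismatch and $N$ is a matrix with $Ne=\tilde f(t,x)-\tilde f(t,y)$. In the notation of [3], $N=A(t)+M(x,y)$ and $\Delta=m-\tilde m$. Here any parameter may be mismatched.

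**Definition 1** The scheme synchronizes with error bound $H$ in a region $D$ if $\limsup_{t\to\infty}\|e(t)\|\le H$ whenever $e(0)\in D$.

**Hypothesis 1** There are a symmetric matrix $B$ and $R\in(0,\infty]$ such that, for $t\ge0$ and $\|e\|\le R$,

$$N_{ii}\le B_{ii},\qquad \tfrac12|N_{ij}+N_{ji}|\le B_{ij}\quad(i\ne j).$$

These are the bounds used in [3], where $b_{ij}=2B_{ij}$. They imply $e^TNe\le|e|^TB|e|$. As in [3], the hypotheses do not require chaos.

## 3. Exact synchronization error bound

We use the comparison lemma, with $D^+$ the upper right derivative.

**Lemma 1** (Lemma 3.4 in [14]) Let $\psi(t,r)$ be continuous and locally Lipschitz in $r$, and let $\dot\rho=\psi(t,\rho)$. If $v$ is continuous, $D^+v\le\psi(t,v)$ and $v(0)\le\rho(0)$, then $v\le\rho$ on their common interval of definition.

Put $\kappa=\max k_i$ and $L=\|B\|+\kappa$, and define

$$\Phi(r,v)=\max_{\|\zeta\|=1}\Big\{r\,|\zeta|^TB|\zeta|-\sum_i k_i\zeta_i\sin(r\zeta_i)+\zeta^Tv\Big\}.\tag{3}$$

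This function is $L$-Lipschitz in $r$ and 1-Lipschitz in $v$, and $\Phi(0,v)=\|v\|$. The first two terms in (3) are even in each $\zeta_i$. Hence $\Phi$ depends on $v$ only through $|v|$ and is nondecreasing in each $|v_i|$.

The scalar equation

$$\dot\rho=\Phi(\rho,\Delta(t))\tag{4}$$

has global solutions, and $\rho(0)>0$ implies $\rho(t)>0$. Let $\rho^0$ be the solution with $\rho^0(0)=0$, and put $H_\Delta=\sup_{t\ge0}\rho^0(t)$.

**Upper estimate.** If $0<\|e\|\le R$ and $\zeta=e/\|e\|$, then

$$\frac{d}{dt}\|e\|=\zeta^T(Ne-K\sin e+\Delta)\le\Phi(\|e\|,\Delta).$$

At $e=0$ the right derivative is $\|\Delta\|=\Phi(0,\Delta)$. By Lemma 1, $\|e(0)\|\le\rho(0)$ implies $\|e(t)\|\le\rho(t)$ as long as $\rho<R$.

**Attainment on a finite interval.** We construct a matrix $A(t)$ for which the error follows $\rho$. The resulting equation

$$\dot e=A(t)e-K\sin e+\Delta(t)\tag{5}$$

is the error system of the linear scheme $f=A(t)x$, $\tilde f=A(t)y-\Delta(t)$.

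Fix $T,\eta>0$ and a solution of (4) with $\rho(0)>0$. For $\sigma\in[-1,1]^n$, let $B^\sigma$ have diagonal entries $B_{ii}$ and off-diagonal entries $\sigma_i\sigma_jB_{ij}$. Set

$$J(t,\zeta,\sigma)=\rho\,\zeta^TB^\sigma\zeta-\sum_ik_i\zeta_i\sin(\rho\zeta_i)+\zeta^T\Delta(t).$$

The maximum of $J$ over unit vectors $\zeta$ and over $\sigma$ equals $\dot\rho(t)$, since one may take $\sigma_i=\operatorname{sgn}\zeta_i$.

Divide $[0,T]$ into short intervals. On each, keep $(\zeta,\sigma)$ equal to a maximizer at the left endpoint. By uniform continuity, $\dot\rho-J$ is then uniformly small. The unit sphere is connected because $n\ge2$, so consecutive values can be joined smoothly during arbitrarily short times, on which $\dot\rho-J$ stays bounded. We obtain a smooth curve $(\zeta(t),\sigma(t))$, with any prescribed $\zeta(0)$, such that

$$d(t):=\dot\rho-J\ge0,\qquad\int_0^Td(t)\,dt\le\eta .$$

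Define

$$z=\rho\zeta,\qquad w=\dot z-B^\sigma z+K\sin z-\Delta,\qquad A=B^\sigma+\frac{w\zeta^T-\zeta w^T}{\rho}.\tag{6}$$

The matrix $A$ is continuous. Its symmetric part is $B^\sigma$, so it satisfies Hypothesis 1. Since $\zeta^T\dot\zeta=0$, we have $\zeta^Tw=d$. Therefore $Az=B^\sigma z+w-d\zeta$, that is,

$$\dot z=Az-K\sin z+\Delta+d\,\zeta .$$

Let $e$ solve (5) with a possibly different mismatch $\hat\Delta$. The skew-symmetric part of $A$ does not affect the derivative of a norm, so

$$D^+\|e-z\|\le L\|e-z\|+d+\|\hat\Delta-\Delta\|.$$

On $[0,T]$ this gives

$$\|e(t)-z(t)\|\le\exp(LT)\Big(\|e(0)-z(0)\|+\eta+T\sup_{[0,T]}\|\hat\Delta-\Delta\|\Big).\tag{7}$$

The constant in (7) does not depend on the speed of the rotations.

**Attainment for large times.** Suppose each component of $\Delta$ is a finite sum of harmonics, as in [3]. Let $\bar\delta=\sup\|\Delta\|$ and $0\le h<H_\Delta$. Choose $T$ with $\rho^0(T)>h$, and then $\eta$ so small that

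$$h':=\rho^0(T)-(3+T)\eta\exp(LT)>h.$$

Let $A_0$ be the matrix (6) constructed with $\rho(0)=\eta$, and note that $\rho\ge\rho^0$. By (7), the conditions $\|e(0)\|\le\eta$ and $\|\hat\Delta-\Delta\|\le\eta$ force $\|e(T)\|\ge h'$.

Since $\Delta$ is almost periodic, there are times $\tau_j\ge1$ with $\tau_{j+1}\ge\tau_j+T+2$ and $\sup_t\|\Delta(t+\tau_j)-\Delta(t)\|\le\eta$. Put $A(t)=A_0(t-\tau_j)$ on $[\tau_j,\tau_j+T]$. Elsewhere put $A=-cI$ with $c>L$, except for linear interpolation over intervals of length $\vartheta\le1/2$ on both sides of each $[\tau_j,\tau_j+T]$. This $A$ is bounded and continuous. It satisfies Hypothesis 1, which is a convex condition.

At all times $D^+\|e\|\le L\|e\|+\bar\delta$. Where $A=-cI$, we have $D^+\|e\|\le-(c-\kappa)\|e\|+\bar\delta$. Thus $a_j=\|e(\tau_j-\vartheta)\|$ satisfies

$$a_{j+1}\le\exp\big(L(T+1)-(c-\kappa)\big)\big(a_j+(T+1)\bar\delta\big)+\frac{\bar\delta}{c-\kappa}.$$

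Take $c$ large and $\vartheta$ small. Then every solution has $\|e(\tau_j)\|\le\eta$ for all large $j$, and hence $\|e(\tau_j+T)\|\ge h'$.

The three steps prove the following theorem.

**Theorem 1** Let $B$, $K$ and a continuous mismatch $\Delta$ be given, and let $\rho$ solve (4) with $\rho(0)=\|e(0)\|$.

1. Under Hypothesis 1, $\|e(t)\|\le\rho(t)$ as long as $\rho<R$.
2. For any $e(0)\ne0$ and $T,\varepsilon>0$, some linear scheme satisfying Hypothesis 1 has $\|e(t)\|\ge\rho(t)-\varepsilon$ on all of $[0,T]$.
3. Let $\Delta$ be a finite sum of harmonics and $0\le h<H_\Delta$. Some linear scheme with bounded continuous coefficients satisfies Hypothesis 1 and has $\limsup\|e(t)\|>h$ for every initial error.

In particular, if $\Delta$ is a finite sum of harmonics and $H_\Delta<R$, then $H_\Delta$ is the least error bound valid for all such schemes started at $e(0)=0$.

## 4. Algebraic synchronization criteria

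Suppose now that only amplitude bounds $|\Delta(t)|\le\delta$ are known, with $0\ne\delta\in\mathbb R^n$. Call a scheme *admissible* if it satisfies these bounds and Hypothesis 1. Put $\phi(r)=\Phi(r,\delta)$. Then $\phi(0)=\|\delta\|>0$. For $r>0$, the condition $\phi(r)\le0$ reads

$$\sum_ik_iz_i\sin z_i\ \ge\ z^TBz+\delta^Tz\qquad\text{for all }z\ge0\text{ with }\|z\|=r.\tag{8}$$

Let $H^*$ be the least $r>0$ satisfying (8), or $\infty$ if there is none. When $H^*<\infty$, let $R^*$ be the supremum of those $r\ge H^*$ for which $\phi<0$ on $(H^*,r)$.

Every admissible scheme obeys $D^+\|e\|\le\phi(\|e\|)$ for $\|e\|\le R$. Lemma 1 has two consequences for radii below $R$. A ball of radius $r$ with $\phi(r)\le0$ is invariant. If $\phi<0$ on $(r_1,r_2]$, then $\|e(0)\|\le r_2$ implies $\limsup\|e\|\le r_1$.

Conversely, let $H<H^*$. The solution of $\dot\rho=\phi(\rho)$ with $\rho(0)=0$ exceeds $H$ in finite time. By continuous dependence, so does $\rho^0$ for $\Delta=\delta\cos\omega t$ with $\omega>0$ small. Part 3 of Theorem 1 then applies.

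Finally, if $R^*<\infty$ then $\phi(R^*)=0$. Use (6) with $\Delta\equiv\delta$, $\rho\equiv R^*$ and a constant maximizer $(\zeta,\sigma)$. Then $d=0$, $A$ is constant, and $z$ is an equilibrium. We have proved the following.

**Theorem 2** Let $0<H<R$. All admissible schemes synchronize with error bound $H$ in a neighbourhood of $e=0$ **if and only if** (8) holds for some $r\in(0,H]$. More precisely:

1. If $H^*\le H$, all admissible schemes synchronize with error bound $H^*$ in the ball $\|e\|<\min\{R^*,R\}$.
2. If $H^*>H$, some admissible scheme with harmonic mismatch violates the bound $H$ from every initial error.
3. If $H^*<R^*<\infty$, some admissible scheme has an equilibrium error of norm $R^*$, so the radius $R^*$ cannot be increased.

Next we derive criteria that are easy to verify. For $z\ge0$ with $\|z\|=r\le\pi$,

$$\frac{\sin r}{r}\,z_i^2\le z_i\sin z_i\le z_i^2.\tag{9}$$

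Consider the following inequality, which is linear in $K$ and in a scalar $\mu\ge0$:

$$\begin{pmatrix}sK-B-\mu I&-\delta/2\\-\delta^T/2&\mu H^2\end{pmatrix}\succeq0.\tag{10}$$

It is equivalent to

$$z^T(sK-B)z-\delta^Tz\ge\mu(\|z\|^2-H^2)\quad\text{for all }z\in\mathbb R^n.$$

If it holds with $s=\sin H/H$ and $H<\pi$, then (9) gives (8) at $r=H$.

Conversely, suppose (8) holds at some $r\le H$. Since $z_i\sin z_i\le z_i^2$, we get $z^T(K-B)z\ge\delta^Tz$ for $z\ge0$ with $\|z\|=r$. The off-diagonal entries of $B$ and the entries of $\delta$ are nonnegative, so $z^T(K-B)z\ge\delta^T|z|$ on the whole sphere. By scaling, the same holds for $\|z\|\ge r$.

The S-lemma [15] states that if $q_1,q_2$ are quadratic functions, $q_2$ is positive somewhere, and $q_1\ge0$ wherever $q_2\ge0$, then $q_1\ge\mu q_2$ for some $\mu\ge0$. Applying it with $q_1=z^T(K-B)z-\delta^Tz$ and $q_2=\|z\|^2-H^2$ yields (10) with $s=1$.

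**Corollary 1** Let $0<H<\min\{\pi,R\}$. For $H^*\le H$, solvability of (10) is sufficient with $s=\sin H/H$ and necessary with $s=1$. Hence any coupling matrix that guarantees the bound $H$ passes the sufficient test after multiplication by $H/\sin H$.

For $H=0.1$ this factor is below $1.002$.

Now take $K=kI$ and let $\lambda$ be the largest eigenvalue of $B$. By (9), for $r\le\pi$,

$$\phi(r)\le\lambda r-k\sin r+\|\delta\|.$$

Equality holds when $B=\lambda I$ and $\delta$ lies on a coordinate axis. The right side is convex on $[0,\pi]$, which gives the next result.

**Corollary 2** Let $K=kI$ and $0<H<r_2<\min\{\pi,R\}$. If

$$k\sin r\ge\lambda r+\|\delta\|\tag{11}$$

holds at $r=H$ and holds strictly at $r=r_2$, the scheme synchronizes with error bound $H$ in the ball $\|e\|\le r_2$. When only $\lambda$ and $\|\delta\|$ are known, the bound $H$ cannot be guaranteed unless (11) holds for some $r\in(0,H]$.

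**Comparison with [3].** In our notation, Hypothesis 2 of [3] is

$$k_iu_i>B_{ii}+\frac{E}{H}+\sum_{j\ne i}\frac{p_j}{p_i}B_{ij},\qquad u_i=\frac{\sin e_i}{e_i},\tag{12}$$

with weights $p_i>0$ and a constant $E\ge\|\delta\|$. If (12) holds on $\|e\|=H$, Gerschgorin's theorem shows that all eigenvalues of $\mathrm{diag}\{k_iu_i\}-B$ exceed $\|\delta\|/H$. Hence $\phi(H)<0$, and the error bound of [3] follows from Theorem 2.

The working criterion (17) of [3] replaces $u_i$ by $u_0=2\sqrt2/(3\pi)\approx0.3001$. By (9), any coupling matrix satisfying it can be multiplied by $u_0H/\sin H$ and will still give $H^*<H$.

The gap is unbounded even for (12) itself. Take $B=0$, $K=\mathrm{diag}\{1,k_2\}$ with $k_2>1$, and $\delta=(0,\delta_2)^T$. Then (12) requires $H>\delta_2$ for every $k_2$. For $r\le\pi/2$, however, (9) gives

$$r\phi(r)\le-\frac2\pi r^2+\frac{\pi\delta_2^2}{8(k_2-1)}.$$

Thus $H^*\le\pi\delta_2/(4\sqrt{k_2-1})$ for large $k_2$, and this tends to zero.

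Lastly, criterion (17) of [3] is stated for the cube $D_0=\{|e_i|\le3\pi/4\}$. It does not guarantee synchronization from all initial errors in $D_0$. To see this, take $n=2$ and $K=kI$, with $k$ so large that the criterion holds and $k|\sin3.3|>\delta_1$. Let $A(t)$ be skew-symmetric, vanish for $t\ge\tau$, and generate a rotation by $-\pi/4$ during $[0,\tau]$. The criterion does not depend on $\tau$.

Starting from $e(0)=(3\pi/4,3\pi/4)^T$, we get $e_1(\tau)\to3\sqrt2\pi/4>3.3$ as $\tau\to0$. For $t\ge\tau$ we have $\dot e_1>0$ whenever $e_1=3.3$. So for small $\tau$, the error $e_1$ stays above $3.3$ forever.

## 5. Analysis of synchronization error and region

Theorems 1 and 2 concern the worst system compatible with the data. We now study a single system.

Let $K=kI$, let $\|N\|\le\nu$ for $\|e\|\le R$, and let $\dot\Delta$ exist and be bounded. The variable $v=ke-\Delta$ satisfies

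$$\dot v=-kv+kNe+k^2(e-\sin e)-\dot\Delta.$$

If $\limsup\|e\|\le h<R$, it follows that

$$\limsup\|ke-\Delta\|\le\nu h+\frac{kh^3}{6}+\frac{\sup\|\dot\Delta\|}{k}.$$

Corollary 2 allows $h=\|\delta\|/k+O(k^{-2})$. For the solutions it covers,

$$\limsup\|e\|=\frac{\limsup\|\Delta\|}{k}+O(k^{-2}).\tag{13}$$

So whenever $\limsup\|\Delta\|=\|\delta\|$, as for a harmonic mismatch of amplitude $\|\delta\|$ in one equation, each such system attains the bound (11) to leading order.

To treat large initial errors, fix integers $a_i\le0\le b_i$ and the box

$$Q=\prod_i\big[2\pi a_i-\tfrac\pi2,\ 2\pi b_i+\tfrac\pi2\big].$$

**Hypothesis 2** For $t\ge0$ and $e,e'\in Q$,

$$|g_i(t,e)|\le\gamma_i,\qquad|g_i(t,e)-g_i(t,e')|\le\ell_i\|e-e'\|_\infty,$$

where $\gamma_i,\ell_i>0$.

For the systems of [3] with a bounded master trajectory, such constants exist for every $Q$. Assume

$$k_i^2>\gamma_i^2+\ell_i^2,\qquad i=1,\dots,n.\tag{14}$$

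Then there are $\theta_i\in(0,\pi/2)$ with $k_i\sin\theta_i>\gamma_i$ and $k_i\cos\theta_i>\ell_i$. Put

$$\alpha=\min_i(k_i\cos\theta_i-\ell_i)>0,\qquad q=\max_i\frac{\ell_i}{k_i\cos\theta_i}<1.$$

For integers $j$, call $\{|e_i-2\pi j|\le\theta_i\}$ a *well* and $\{|e_i-(2j+1)\pi|<\theta_i\}$ a *ridge*. For $p\in\mathbb Z^n$ with $a\le p\le b$, let $W_p$ be the product of wells centred at $2\pi p$.

On the closed interval between a well and an adjacent ridge, $k_i|\sin e_i|\ge k_i\sin\theta_i>\gamma_i$. There $e_i$ moves towards the well with speed bounded away from zero. Hence $Q$ and all wells in it are forward invariant. Each coordinate either enters a well in finite time or stays in one ridge forever.

Take two solutions that lie in the same product of wells and ridges for $t\ge T$. Their difference $u$ satisfies

$$\dot u_i=-c_i(t)u_i+h_i(t),\qquad|h_i|\le\ell_i\|u\|_\infty.$$

Here $c_i$ is $k_i$ times the mean of the cosine between the two values of $e_i$. Thus $c_i\ge k_i\cos\theta_i$ in a well and $c_i\le-k_i\cos\theta_i$ in a ridge. If all factors are wells, then $D^+\|u\|_\infty\le-\alpha\|u\|_\infty$.

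Otherwise, let $U\ne\emptyset$ be the set of ridge coordinates, and put $M=\sup_{t\ge T}\|u\|_\infty<\infty$. For $i\in U$, boundedness forces

$$u_i(t)=-\int_t^\infty\exp\Big(\int_t^sc_i\Big)h_i(s)\,ds,$$

so $|u_i|\le qM$. For $i\notin U$, forward integration gives $|u_i(t)|\le\max\{|u_i(T)|,qM\}$. Since $q<1$,

$$M\le\max_{i\notin U}|u_i(T)|,$$

where an empty maximum is zero.

The values $e(T)$ of all such solutions therefore lie on a Lipschitz graph over fewer than $n$ coordinates, which is a null set. By Gronwall's inequality, $e(0)$ is a Lipschitz function of $e(T)$ along solutions in $Q$. The corresponding initial errors are thus also a null set. There are only countably many choices of the product and of an integer $T$.

Finally, suppose $k_i^2<\gamma_i^2+\ell_i^2$ for some $i$. On a small closed interval $I$ around $\arctan(\gamma_i/\ell_i)$ we have $k_i\sin s<\gamma_i$ and $k_i\cos s<\ell_i$. Let $g_i=k_i\sin e_i$ for $e_i\in I$, extend it by constants, and let the other components of $g$ vanish. Hypothesis 2 holds, yet every value $e_i\in I$ is stationary. Finitely many classes of mutually asymptotic solutions then cannot cover almost all of $Q$.

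This proves the following theorem.

**Theorem 3** Assume Hypothesis 2 and (14).

1. Each $W_p$ is forward invariant, and any two solutions in it approach each other at least as fast as $\exp(-\alpha t)$.
2. Almost every solution starting in $Q$ enters some $W_p$.
3. The set $D_p$ of initial errors in $Q$ whose solutions enter $W_p$ satisfies
$$Q\cap\{|e-2\pi p|\le\pi-\theta\}\subset D_p\subset\{|e-2\pi p|<\pi+\theta\}.$$

Condition (14) is sharp: if one of its inequalities is strictly reversed, parts 1 and 2 cannot both hold for all $g$ satisfying Hypothesis 2.

For fixed $Q$ and large coupling one may take $\theta_i=O(1/k_i)$. Within $Q$, the synchronization region of a fixed system is therefore the cube $|e_i|<\pi$, up to a layer of width $O(1/k_i)$. Almost every other initial error in $Q$ locks near a point $2\pi p\ne0$. In particular, strong sinusoidal coupling cannot give global synchronization with a small error.

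## 6. Example

The results suggest the following design procedure.

1) Bound the master trajectory, and find $B$ and $\delta$.
2) Choose the coupling from (10) or (11) for the prescribed $H$.
3) Obtain a region of initial errors from Corollary 2 or Theorem 3.

Consider the gyrostat of [3], with $c(t)=0.5(1+6.5\cos t)$:

$$\begin{aligned}\dot x_1&=-x_2x_3-c(t)x_2+0.4x_3-0.002(x_1+x_1^3),\\ \dot x_2&=x_1x_3+c(t)x_1-0.4x_3-0.002(x_2+x_2^3),\\ \dot x_3&=-0.2x_1+0.2x_2-0.2x_3-0.002(x_3+x_3^3)+1.625\sin t.\end{aligned}$$

The slave is excited by $\tilde f_3\sin(\tilde\omega_3t+\tilde\varphi_3)$ instead, so $\delta=(0,0,\delta_3)^T$. With $q_i=x_i^2+x_iy_i+y_i^2\ge0$,

$$N=\begin{pmatrix}-0.002(1+q_1)&-c-y_3&0.4-x_2\\ c+y_3&-0.002(1+q_2)&x_1-0.4\\-0.2&0.2&-0.202-0.002q_3\end{pmatrix}.$$

If $|x_1-0.2|\le2\beta$ and $|x_2-0.2|\le2\beta$, then Hypothesis 1 holds with $R=\infty$ and

$$B=\begin{pmatrix}-0.002&0&\beta\\0&-0.002&\beta\\\beta&\beta&-0.202\end{pmatrix},\qquad\lambda=-0.102+\sqrt{0.01+2\beta^2}.$$

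The attractor bounds read from a phase portrait in [3] give $\beta=1.6$ and $\lambda<2.163$.

A proved bound is also available. For $V=x_1^2+x_2^2+2x_3^2$ the cross terms cancel:

$$\begin{aligned}\tfrac12\dot V&=-0.002(x_1^2+x_2^2+x_1^4+x_2^4)-0.404x_3^2-0.004x_3^4+3.25x_3\sin t\\&\le6.54-0.0005V^2.\end{aligned}$$

Every master trajectory therefore enters the invariant set $V\le115$. There we may take $\beta=5.5$ and $\lambda<7.68$.

Table 1 applies Corollary 2 to the four cases of [3]. Each entry is checked by substitution in (11). The last column uses no numerical information about the attractor.

**Table 1.** Coupling strength $k$ and certified radius $r_2$.

| $(\tilde f_3,\tilde\omega_3,\tilde\varphi_3)$ | $\delta_3$ | $H$ | $k_1=k_2$; $k_3$ in [3] | $k$; $r_2$ for $\beta=1.6$ | $k$; $r_2$ for $\beta=5.5$ |
|---|---|---|---|---|---|
| (1.6, 0.9, 0.1) | 3.225 | 0.1 | 113.29; 117.97 | 34.5; 2.85 | 40.0; 2.5 |
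| (1.6, 1, 0.1) | 0.1632 | 0.01 | 69.47; 74.15 | 18.5; 2.75 | 24.1; 2.3 |
| (1.6, 1, 0) | 0.025 | 0.01 | 16.03; 20.71 | 4.67; 1.9 | 10.2; 1.2 |
| (1.625, 1, 0.1) | 0.1625 | 0.01 | 59.62; 64.3 | 18.5; 2.75 | 24.0; 2.3 |

A single feedback channel is also enough. Put $k_1=k_2=0$ and $\mu=0.001$ in (10). Taking Schur complements shows that the ball of radius $H<\pi$ is invariant if

$$\frac{\sin H}{H}\,k_3\ge2000\beta^2+\frac{250\,\delta_3^2}{H^2}.$$

The corresponding criterion (26) of [3] excludes $k_1=0$ whenever $H<600\delta_3$.

Finally, we count the locked states for $K=kI$. Let $\mathcal N(k)$ be the number of $p\in\mathbb Z^3$ for which some solution satisfies $\|e(t)-2\pi p\|_\infty\le\pi/2$ for all large $t$.

Since the master is bounded, $g$ is a cubic polynomial in $e$ with bounded coefficients, and

$$|g_i(t,e)+0.002e_i^3|\le C_0(1+\|e\|_\infty^2).$$

Put $Y=(500k)^{1/3}$, so that $k=0.002Y^3$, and let $C$ be a large constant independent of $k$. If $s=\|e\|_\infty\ge Y+C$, then $s^3-Y^3\ge Cs^2$. Hence

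$$D^+s\le k-0.002s^3+C_0(1+s^2)\le-1.$$

Every solution eventually satisfies $\|e\|_\infty\le Y+C$, so $\mathcal N(k)\le(Y/\pi+O(1))^3$.

For the lower bound, let $Q$ be the largest centred cube of the form used in Section 5 with half-width at most $Y-C$. On $Q$,

$$|g_i|\le0.002Y^2(Y-C)+C_0(1+Y^2)\le k-Y^2.$$

We may therefore take $\gamma_i=k-Y^2$ and $\ell_i=O(Y^2)$. Then $k^2-\gamma_i^2\ge kY^2=0.002Y^5$, which exceeds $\ell_i^2$ for large $k$. Theorem 3 gives $(Y/\pi+O(1))^3$ invariant contracting sets $W_p$. The two bounds agree.

**Theorem 4** For any master trajectory of the gyrostat and any fixed mismatch of the excitation,

$$\mathcal N(k)=\frac{500}{\pi^3}\,k+O(k^{2/3})\qquad(k\to\infty).$$

All but $O(k^{2/3})$ of these locked states are exponentially attracting.

## 7. Conclusions

The worst-case error of the sinusoidal master-slave scheme is given exactly by the scalar equation (4). When only the mismatch amplitudes are known, criterion (8) is necessary and sufficient, so no method using the same data can guarantee a smaller error. The matrix inequality (10) reproduces the optimal coupling within a factor $H/\sin H$.

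A particular system may do better than the worst case at moderate coupling. At strong coupling its error follows (13), and its synchronization region approaches a cube of side $2\pi$. Increasing the coupling reduces the error, but it also creates locked states far from synchrony. For the gyrostat their number grows linearly with the coupling strength.

## References

[1] L. M. Pecora and T. L. Carroll, Synchronization in chaotic systems, *Phys. Rev. Lett.* 64 (1990) 821–824.

[2] J. Cai, X. Wu and S. Chen, Chaos synchronization criteria and costs of sinusoidally coupled horizontal platform systems, *Math. Probl. Eng.* (2007) 86852.

[3] J. Cai, M. Ma and X. Wu, Synchronization of a class of master-slave non-autonomous chaotic systems with parameter mismatch via sinusoidal feedback control, arXiv:0908.3223.

[4] J. Wang, J. Cai, M. Ma and J. Feng, Synchronization with error bound of non-identical forced oscillators, *Kybernetika* 44 (2008) 534–545.

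[5] M. Ma, H. Zhang, J. Cai and J. Zhou, Impulsive practical synchronization of n-dimensional nonautonomous systems with parameter mismatch, *Kybernetika* 49 (2013) 539–553.

[6] Practical synchronization of nonautonomous chaotic systems with parameter mismatch via event-triggered control, *Int. J. Mod. Phys. C* (2022), doi:10.1142/S0129183122501157.

[7] P. T. Nam and T.-H. Luu, State bounding for positive coupled differential-difference equations with bounded disturbances, arXiv:1808.10704.

[8] F. Dörfler and F. Bullo, On the critical coupling for Kuramoto oscillators, *SIAM J. Appl. Dyn. Syst.* 10 (2011) 1070–1099.

[9] I. Bačić et al., Phase locking in oscillator networks with uncertain and state-dependent couplings, arXiv:2611.06466.

[10] G. Söderlind, The logarithmic norm. History and modern theory, *BIT* 46 (2006) 631–652.

[11] H. Crauel, T. Damm and A. Ilchmann, Stabilization of linear systems by rotation, *J. Differential Equations* 234 (2007) 412–438.

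[12] R. S. MacKay and J.-A. Sepulchre, Multistability in networks of weakly coupled bistable units, *Physica D* 82 (1995) 243–254.

[13] C.-Y. Cheng, K.-H. Lin and C.-W. Shih, Multistability in recurrent neural networks, *SIAM J. Appl. Math.* 66 (2006) 1301–1320.

[14] H. K. Khalil, *Nonlinear Systems*, 3rd ed., Prentice Hall, 2002.

[15] I. Pólik and T. Terlaky, A survey of the S-lemma, *SIAM Rev.* 49 (2007) 371–418.
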